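\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\scw}{scw}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Supp}{Supp}

\title{Sharp Bounds on the Scramble Number and Gonality of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest scramble number of a simple planar graph with $n$ vertices and maximum valence $\Delta$ has order $\min\{\Delta^{1/4}n^{1/2},n^{2/3}\}$. The bound $O(\sqrt n)$, known for outerplanar graphs and for planar graphs of bounded valence, therefore fails for planar graphs in general. We determine the growth rate of the scramble number in every proper minor-closed class. We also answer two questions of Rivera Laboy: outerplanar graphs have screewidth $O(\sqrt n)$, but their gonality can be linear in $n$.
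\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} $\gon(G)$ of a graph $G$ is a chip-firing analogue of the gonality of an algebraic curve \cite{BN07,Bak08}. It is at least the treewidth $\tw(G)$ \cite{vDdBG20}. Harp, Jackson, Jensen and Speeter \cite{HJJS22} improved this bound by introducing the \emph{scramble number} $\sn(G)$. Their idea is to replace a bramble, whose members must touch, by a family of connected sets that need only be hard to hit with vertices and hard to separate with edges. The scramble number is in turn at most the \emph{screewidth} $\scw(G)$ \cite{CFG22}.

A planar graph on $n$ vertices has treewidth $O(\sqrt n)$. Connor, DiSilvio, Kononova, Morrison and Singal \cite{CDK23} proved the same bound for the scramble number of planar graphs of bounded valence, and Rivera Laboy \cite{RL26} proved it for simple outerplanar graphs. This left open whether it holds for all simple planar graphs. We show that it does not, and we find the correct order of magnitude for every bound on the valence.

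\begin{theorem}
\label{Thm:Planar}
Let $n\geq 10$ and $\Delta\geq 4$. The largest scramble number of a simple planar graph with at most $n$ vertices and maximum valence at most $\Delta$ is
\[
\Theta\Big(\min\big\{\Delta^{1/4}n^{1/2},\, n^{2/3}\big\}\Big),
\]
with absolute implied constants. The same is true of the largest screewidth.
\end{theorem}

The lower bound comes from Proposition~\ref{Prop:Lower}, and the upper bounds from Propositions~\ref{Prop:MinorFree} and~\ref{Prop:Valence}. The construction depends on the fact that the members of a scramble need not touch. We place them in many small grids, so that their hitting numbers add, and we connect them through a separate part of the graph.

In Corollary~\ref{Cor:Trichotomy} we deduce that, in any proper minor-closed class, the scramble number and screewidth grow like $1$, $n^{1/2}$, or $n^{2/3}$. In particular, outerplanar graphs have screewidth $O(\sqrt n)$, which answers \cite[Question~5.1]{RL26}. Rivera Laboy also asks whether outerplanar graphs have gonality $O(\sqrt n)$ \cite[Question~5.2]{RL26}. In fact, the trivial bound $\gon(G)\leq n$ is sharp for them up to a constant factor.

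\begin{theorem}
\label{Thm:Outerplanar}
For every $m\geq 1$, there is a simple outerplanar graph $G$ with $3m+2$ vertices and maximum valence at most $3$ such that
\[
\sn(G)=2 \qquad\text{and}\qquad \gon(G)>m/500 .
\]
\end{theorem}

We prove Theorem~\ref{Thm:Outerplanar} in \S~\ref{Sec:Gonality}. The starting point is a form of the dichotomy behind \cite[Theorem~4.1]{HJJS22}: each member of a suitable scramble is either hit by a divisor or crossed by its chips. The cuts in our graphs have only two edges, so their size gives no information. We show instead that a cheap way of crossing them would give a short description of the graph, and that most of our graphs have no such description. Finally, Example~\ref{Ex:Screewidth} shows that screewidth is not a lower bound on gonality, answering a question raised in \cite{CFG22}.

Several ingredients have precedents. The exponent $2/3$ arises from a similar balance in the work of Linial, Matou\v{s}ek, Sheffet and Tardos on coloring planar graphs \cite{LMST08}. Our upper bounds use the repeated separators of Lipton and Tarjan \cite{LT80}, and Frederickson's method for controlling the boundaries of the pieces \cite{Fre87}. The outerplanar examples of large gonality known to us, namely fans \cite{Hen18} and the chains of loops in \cite[Example~4.9]{HJJS22}, have gonality of order $\sqrt n$. The use of arithmetic to obstruct the passage of chips along a chain goes back to \cite{CDPR12} (see also \cite{Pfl17}), and a linear recurrence plays a related role in the study of strip graphs in \cite{JRL24}.

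\section{Preliminaries}

All graphs are finite and simple, and the graph $G$ is always connected. For $A,B\subseteq V(G)$, we let $E(A,B)$ denote the set of edges between $A$ and $B$, and we put $\partial A=\vert E(A,A^c)\vert$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. The \emph{components} of a set are its maximal connected subsets. For a function $\mu$ on $V(G)$, we write $\mu(A)=\sum_{v\in A}\mu(v)$. In particular, $\val(A)$ is the sum of the valences of the vertices in $A$.

A \emph{$k$-fold edge} between $x$ and $y$ is a collection of $k$ paths of length two from $x$ to $y$, whose midpoints are new vertices of valence two. If $x\in A$ and $y\notin A$, then such a $k$-fold edge contributes at least $k$ to $\partial A$.

A \emph{divisor} is a function $D\colon V(G)\to\mathbb Z$, and its \emph{degree} is the sum of its values. It is \emph{effective} if $D\geq 0$, and $\Supp(D)$ is the set on which it is nonzero. For $f\colon V(G)\to\mathbb Z$, put
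\[
\ddiv(f)(v)=\sum_{vw\in E(G)}\big(f(v)-f(w)\big).
\]
The divisors $D$ and $D+\ddiv(f)$ are \emph{equivalent}. To \emph{fire} a set $A$ is to subtract $\ddiv(\mathbf 1_A)$. A divisor has \emph{positive rank} if every vertex lies in the support of some effective divisor equivalent to it, and $\gon(G)$ is the least degree of such a divisor.

For an effective divisor $D$, let
\[
R(D)=\{f\colon V(G)\to\mathbb Z \mid D+\ddiv(f)\geq 0\}.
\]
This set contains the constants. It is also closed under pointwise minimum, because if $h=\min\{f,g\}$ and $h(v)=f(v)$, then $\ddiv(h)(v)\geq\ddiv(f)(v)$.

An effective divisor is \emph{$q$-reduced} if no nonempty set avoiding $q$ can be fired without creating a negative value. Each effective divisor is equivalent to a $q$-reduced one \cite[Proposition~3.1]{BN07}. If $D$ is $q$-reduced, then every $f\in R(D)$ attains its minimum at $q$. Indeed, $\min\{f,1+\min f\}$ lies in $R(D)$, which says that the set where $f$ is smallest can be fired.

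\section{Scrambles and Separators}
\label{Sec:Scrambles}

We begin with the two invariants that appear in Theorem~\ref{Thm:Planar}.

\begin{definition}[\cite{HJJS22}]
A \emph{scramble} $\mathscr S$ in $G$ is a collection of connected subsets of $V(G)$, called \emph{eggs}. Its \emph{order} $\Vert\mathscr S\Vert$ is the largest $k$ with the following two properties.
\begin{enumerate}
\item Every set of vertices that meets all of the eggs has at least $k$ elements.
\item If $A$ and $A^c$ each contain an egg, then $\partial A\geq k$.
\end{enumerate}
The \emph{scramble number} $\sn(G)$ is the largest order of a scramble in $G$.
\end{definition}

\begin{definition}[\cite{CFG22}]
A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and disjoint, possibly empty, \emph{bags} $X_t\subseteq V(G)$, indexed by the nodes of $T$, whose union is $V(G)$. Each edge of $G$ is routed along the path in $T$ between the bags containing its ends. The width of an edge of $T$ is the number of routes using it. The width of a node $t$ is $\vert X_t\vert$ plus the number of routes having $t$ as an interior node. The width of the decomposition is the largest of all these numbers, and the \emph{screewidth} $\scw(G)$ is the least width of a tree-cut decomposition.
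\end{definition}

\begin{theorem}[\cite{HJJS22,CFG22}]
\label{Thm:Known}
For every graph $G$, we have $\tw(G)\leq\sn(G)\leq\gon(G)$ and $\sn(G)\leq\scw(G)$. Subdividing edges does not change $\sn(G)$.
\end{theorem}

Our decompositions are obtained by deleting vertices in stages.

\begin{definition}
A \emph{dissection} of $G$ is a finite rooted tree with sets $X_t\subseteq H_t\subseteq V(G)$ attached to each node $t$. We require that $H_t=V(G)$ at the root, and that the sets $H_{t'}$ attached to the children $t'$ of a node $t$ list the components of $H_t\smallsetminus X_t$.
\end{definition}

\begin{lemma}
\label{Lem:Dissection}
For every dissection of $G$, we have $\scw(G)\leq\max_t\big(\vert X_t\vert+\partial H_t\big)$.
\end{lemma}

\begin{proof}
The sets $X_t$ are the bags of a tree-cut decomposition. The edge from $t$ to its parent has width $\partial H_t$. No edge of $G$ joins two components of $H_t\smallsetminus X_t$, so every route with $t$ as an interior node uses the edge from $t$ to its parent. Hence $t$ has width at most $\vert X_t\vert+\partial H_t$.
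\end{proof}

Let $H$ be a connected set and let $\mu$ be a nonnegative function on $H$. We say that $Y\subseteq H$ \emph{halves} $\mu$ on $H$ if every component $H'$ of $H\smallsetminus Y$ satisfies $\mu(H')\leq\mu(H)/2$. We need three separator theorems.

\begin{theorem}
\label{Thm:Separators}
Let $H\subseteq V(G)$ be connected, and let $\mu$ and $c$ be nonnegative functions on $H$.
\begin{enumerate}
\item \textup{\cite{RS86a}} Some $Y$ with $\vert Y\vert\leq\tw(G)+1$ halves $\mu$ on $H$.
\item \textup{\cite{AST90}} If $G$ has no $K_h$ minor, then some $Y$ with $\vert Y\vert\leq h^{3/2}\vert H\vert^{1/2}$ halves $\mu$ on $H$.
\item \textup{\cite{Dji00}} If $G$ is planar, then some $Y$ with $c(Y)\leq\kappa\big(\sum_{v\in H}c(v)^2\big)^{1/2}$ halves $\mu$ on $H$, where $\kappa$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (3) is usually stated with $2/3$ in place of $1/2$. Applying that version a second time, to the heaviest component, gives the form above. The next lemma is the standard iteration from \cite{LT80}.

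\begin{lemma}
\label{Lem:Fragment}
Let $\mu$ and $c$ be positive functions on $V(G)$, and let $0\leq\theta\leq 1/2$. Suppose that on every connected set $H$, the function $\mu$ is halved by a set $Y$ with $c(Y)\leq C\mu(H)^\theta$. Then for every $r>0$, there is a set $X$ with
\[
c(X)\leq 5C\,\mu(V(G))\,r^{\theta-1}
\]
such that every component $H$ of $X^c$ has $\mu(H)\leq r$.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$. While some component $H$ of $X^c$ has $\mu(H)>r$, add a halving set for $H$ to $X$. Fix $j\geq0$. The sets $H$ treated in this way that satisfy $2^jr<\mu(H)\leq 2^{j+1}r$ are pairwise disjoint, so there are at most $\mu(V(G))/(2^jr)$ of them. Therefore
\[
c(X)\leq\sum_{j\geq 0}\frac{\mu(V(G))}{2^jr}\cdot C\,(2^{j+1}r)^\theta\leq 5C\,\mu(V(G))\,r^{\theta-1}. \qedhere
\]
\end{proof}

\section{The Scramble Number of Planar Graphs}
\label{Sec:Planar}

We first construct the graphs that give the lower bound in Theorem~\ref{Thm:Planar}.

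\begin{proposition}
\label{Prop:Lower}
For all integers $b,\ell\geq 1$, there is a simple planar graph $G$ with at most $10\ell^2b^3$ vertices and maximum valence at most $4b^2$ such that $\sn(G)\geq\ell b^2$.
\end{proposition}

\begin{proof}
Put $s=\ell b$. Take a grid with $\ell$ rows and $2s$ columns, and replace each of its edges by a $b^2$-fold edge. We call this the \emph{trunk}. Its rows and columns are understood to consist of the original grid vertices. Let $\tau_1,\ldots,\tau_{2s}$ be its top row, from left to right.

Above the trunk, place $b$ ordinary grids side by side, each with $s$ rows and $2s$ columns. We call these the \emph{blocks}. Let $\beta_1,\ldots,\beta_{2sb}$ be the vertices in their bottom rows, from left to right. Join $\beta_j$ to $\tau_{\lceil j/b\rceil}$ by a $b$-fold edge. These connections respect the left-to-right order, so the resulting graph $G$ is planar.

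The trunk has $2\ell^2b$ grid vertices and fewer than $4\ell^2b^3$ midpoints. The blocks have $2\ell^2b^3$ vertices, and the connections have $2\ell b^3$ midpoints. The total is at most $10\ell^2b^3$. Each $\tau_i$ has valence at most $3b^2+b\cdot b$, the other trunk vertices have valence at most $4b^2$, and the block vertices have valence at most $3+b\leq 4b^2$.

Let $\mathscr S$ consist of all unions of one row and $s$ columns of a single block. These sets are connected. A set of fewer than $sb$ vertices has fewer than $s$ vertices in some block. It then misses a row and at least $s$ columns of that block, and so it misses an egg. Thus at least $sb=\ell b^2$ vertices are needed to meet all of the eggs.

Now suppose that $A$ and $A^c$ each contain an egg. If every row of the trunk meets both $A$ and $A^c$, then each row contributes at least $b^2$ to $\partial A$, and $\partial A\geq\ell b^2$. Otherwise, by symmetry, we may assume that some row of the trunk lies in $A$. Let $j$ be the number of columns of the trunk that meet $A^c$. Each of them also meets $A$, and so contributes at least $b^2$ to $\partial A$. The egg in $A^c$ contains at least $s$ of the vertices $\beta_i$. At most $jb$ of these are joined to a trunk vertex in $A^c$, and each of the others contributes at least $b$ to $\partial A$. Hence
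\[
\partial A\geq jb^2+(s-jb)b=\ell b^2 .
\]
We conclude that $\Vert\mathscr S\Vert\geq\ell b^2$.
\end{proof}

By Theorem~\ref{Thm:Known}, every subdivision of this graph also has gonality at least $\ell b^2$. We turn to upper bounds, starting with those that do not involve the valence.

\begin{proposition}
\label{Prop:MinorFree}
Let $G$ have at most $n$ vertices.
\begin{enumerate}
\item If $G$ has no $K_h$ minor, then $\scw(G)=O_h(n^{2/3})$.
\item If $\tw(G)\leq h$, then $\scw(G)=O_h(n^{1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $G$ has an edge. In both cases $G$ excludes a fixed complete minor, so it has $O_h(n)$ edges \cite{Mad67}. We apply Lemma~\ref{Lem:Fragment} with $\mu=\val$ and $c=1$, noting that $\vert H\vert\leq\val(H)$ for every $H$.

In case (1), Theorem~\ref{Thm:Separators}(2) allows us to take $\theta=1/2$, and we choose $r=n^{2/3}$. In case (2), Theorem~\ref{Thm:Separators}(1) allows us to take $\theta=0$, and we choose $r=n^{1/2}$. Either way, we obtain a set $X$ of size $O_h(r)$ such that each component $H$ of $X^c$ has $\val(H)\leq r$.

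Consider the dissection with bag $X$ at the root and one leaf with bag $H$ for each component $H$. Since $\vert H\vert+\partial H\leq 2r$, Lemma~\ref{Lem:Dissection} gives $\scw(G)=O_h(r)$.
\end{proof}

To obtain the factor $\Delta^{1/4}$, we choose separators that have both few vertices and few incident edges.

\begin{proposition}
\label{Prop:Valence}
If $G$ is planar, with at most $n$ vertices and maximum valence at most $\Delta$, where $\Delta\geq1$, then
\[
\scw(G)\leq 140\,\kappa\,\Delta^{1/4}n^{1/2}.
\]
\end{proposition}

\begin{proof}
Put
\[
c(v)=1+\frac{\val(v)}{\sqrt\Delta},\qquad \mu(v)=c(v)^2,\qquad r=\frac{n}{\sqrt\Delta},\qquad a=\kappa\,\Delta^{1/4}n^{1/2}.
\]
Every set $Y$ satisfies $\vert Y\vert\leq c(Y)$ and $\val(Y)\leq\sqrt\Delta\,c(Y)$. Since $G$ has at most $3n$ edges,
\[
\mu(V(G))\leq 2n+\frac2\Delta\sum_v\val(v)^2\leq 14n .
\]
By Theorem~\ref{Thm:Separators}(3) and Lemma~\ref{Lem:Fragment}, there is a set $X$ with $c(X)\leq 70\kappa n/\sqrt r=70a$ such that every component of $X^c$ has $\mu$-weight at most $r$.

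Theorem~\ref{Thm:Separators}(3) also shows that, if $H$ is connected and $\mu(H)\leq 2^{-j}r$, then any nonnegative function is halved on $H$ by a set $Y$ with
\begin{equation}
\label{Eq:Halve}
\vert Y\vert\leq 2^{-j/2}a/\sqrt\Delta \qquad\text{and}\qquad \val(Y)\leq 2^{-j/2}a .
\end{equation}

We next enlarge $X$ until every component $H$ of $X^c$ has $\partial H\leq 4a$. Suppose that $\partial H>4a$. Use \eqref{Eq:Halve} with $j=0$ to halve the function $v\mapsto\vert E(\{v\},H^c)\vert$ on $H$, and add the halving set $Y$ to $X$. The components $H'$ of $H\smallsetminus Y$ satisfy
\[
\partial H'\leq\tfrac12\partial H+a \qquad\text{and}\qquad \sum_{H'}\partial H'\leq\partial H+a .
\]
To bound the number of such steps, let $\Phi$ be the sum of $\max\{0,\partial H-2a\}$ over all components $H$ of $X^c$. Before the step, $H$ contributes $\partial H-2a$ to $\Phi$. If at least two of the sets $H'$ have $\partial H'>2a$, then the sets $H'$ together contribute at most $\partial H+a-4a$. Otherwise they contribute at most $\frac12\partial H-a\leq\partial H-3a$. So each step lowers $\Phi$ by at least $a$.

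Initially $\Phi\leq\val(X)\leq 70a\sqrt\Delta$, so there are at most $70\sqrt\Delta$ steps. Each adds at most $a/\sqrt\Delta$ vertices to $X$, and at the end $\vert X\vert\leq 140a$.

Form a dissection with bag $X$ at the root. At a node $t$ of depth $j+1$, we have inductively $\mu(H_t)\leq 2^{-j}r$, and we let $X_t$ be a set that halves $\mu$ on $H_t$ and satisfies \eqref{Eq:Halve}. This set is nonempty, so the process terminates. An edge leaving $H_t$ either leaves the component of $X^c$ containing $H_t$, or ends in the bag of an ancestor of $t$ other than the root. Hence, for every node $t$ other than the root,
\[
\vert X_t\vert+\partial H_t\leq a+4a+a\sum_{j\geq 0}2^{-j/2}\leq 9a .
\]
Lemma~\ref{Lem:Dissection} now gives $\scw(G)\leq 140a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Planar}]
Since $\sn(G)\leq\scw(G)$, the upper bounds follow from Propositions~\ref{Prop:MinorFree}(1) and~\ref{Prop:Valence}. For the lower bounds, apply Proposition~\ref{Prop:Lower} with
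\[
b=\Big\lfloor\min\big\{(\Delta/4)^{1/2},(n/10)^{1/3}\big\}\Big\rfloor,\qquad
\ell=\Big\lfloor\big(n/(10b^3)\big)^{1/2}\Big\rfloor .
\]
Both are positive integers, so each is at least half the number being rounded. The resulting graph has at most $n$ vertices and maximum valence at most $\Delta$. Its scramble number is at least
\[
\ell b^2\geq\tfrac12(nb/10)^{1/2}=\Omega\big(\min\{\Delta^{1/4}n^{1/2},n^{2/3}\}\big). \qedhere
\]
\end{proof}

To treat other minor-closed classes, we use a structure theorem. The \emph{tree-partition-width} of $G$ is the least $K$ for which $G$ has a tree-cut decomposition with bags of size at most $K$ and routes of length at most one. The \emph{$k$-fan} is a path on $k$ vertices together with an apex adjacent to all of them. The \emph{$k$-thick star} and \emph{$k$-thick path} are obtained from the star and the path with $k$ edges by making every edge $k$-fold.

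Ding and Oporowski \cite{DO96} proved that, for each $k$, every graph of sufficiently large tree-partition-width contains a subdivision of the $k$-fan, the $k$-thick star, the $k$-thick path, or the $k\times k$ wall. The only property of walls that we need is that their treewidth tends to infinity with $k$.

\begin{corollary}
\label{Cor:Trichotomy}
Let $\mathcal G$ be a nonempty minor-closed class of simple graphs that omits some graph. Let $s(n)$ be the largest scramble number of a connected graph in $\mathcal G$ with at most $n$ vertices.
\begin{enumerate}
\item If $\mathcal G$ contains all planar graphs, then $s(n)=\Theta(n^{2/3})$.
\item If $\mathcal G$ has bounded tree-partition-width, then $s(n)$ is bounded.
\item In every other case, $s(n)=\Theta(n^{1/2})$.
\end{enumerate}
The same statements hold for screewidth.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{Thm:Planar} and Proposition~\ref{Prop:MinorFree}(1). For part (2), a tree-cut decomposition of a simple graph with bags of size at most $K$ and routes of length at most one has width at most $K^2$.

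In part (3), the class omits a planar graph and therefore has bounded treewidth \cite{RS86b}. The upper bound is then Proposition~\ref{Prop:MinorFree}(2). The class contains no large walls, so by the theorem of Ding and Oporowski, for every $k$ it contains the $k^2$-fan, the $k$-thick star, or the $k$-thick path. Each of these has at most $k^2+k+1$ vertices, and we claim that each has scramble number at least $k$.

In the thick star or path, take the $k+1$ original vertices as singleton eggs. Any cut separating two of them separates the ends of a $k$-fold edge. In the fan, take $k$ disjoint subpaths with $k$ vertices each. Any cut separating two of them separates one of them from the apex. In both cases we have at least $k$ disjoint eggs, and every such cut has at least $k$ edges.
\end{proof}

Outerplanar graphs have treewidth at most $2$ and include all fans. Their largest screewidth is therefore $\Theta(\sqrt n)$.

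\section{The Gonality of Outerplanar Graphs}
\label{Sec:Gonality}

The following lemma concerns an egg $S$ that separates two vertices $p$ and $q$. It says that, as a divisor of positive rank moves from $p$ to $q$, either it hits $S$ at the start or chips travel along an edge at $S$. We write $N[S]$ for the set consisting of $S$ and its neighbors.

\begin{lemma}
\label{Lem:HitOrCross}
Suppose that $V(G)$ is the disjoint union of $A$, $S$ and $B$, where $S$ is connected and $E(A,B)=\emptyset$. Let $p\notin B$ and $q\notin A$. Let $D_0$ be a $p$-reduced effective divisor of positive rank, and let $D_1=D_0+\ddiv(f)$ be $q$-reduced. Then either $\Supp(D_0)$ meets $S$, or $f$ is nonconstant on $N[S]$.
\end{lemma}

\begin{proof}
Suppose that $D_0$ vanishes on $S$ and that $f$ is constant on $N[S]$. We may take this constant to be $0$. Since $D_0$ has positive rank, there is a function $g\in R(D_0)$ such that $\ddiv(g)$ is positive somewhere on $S$. Normalize $g$ so that its minimum on $S$ is $0$.

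We claim that $g(z)<0$ for some $z\in N[S]$. If not, consider any $v\in S$ with $g(v)=0$. Then
\[
0\leq D_0(v)+\ddiv(g)(v)=-\sum_{vw\in E(G)}g(w),
\]
so $g$ vanishes at every neighbor of $v$. As $S$ is connected, $g$ vanishes on $N[S]$. Then $\ddiv(g)$ vanishes on $S$, contrary to the choice of $g$. This proves the claim, and clearly $z\in A\cup B$.

Let $g_A$ equal $\min\{g,0\}$ on $A$ and $0$ elsewhere, and define $g_B$ similarly. The function $g_A$ agrees with $\min\{g,0\}\in R(D_0)$ on $A\cup S$, so $D_0+\ddiv(g_A)\geq0$ on $A$. It attains its maximum at every vertex outside $A$, so $\ddiv(g_A)\geq0$ there. Hence $g_A\in R(D_0)$, and likewise $g_B\in R(D_0)$.

If $z\in B$, then $g_B(z)<0=g_B(p)$. This is impossible, because $D_0$ is $p$-reduced.

If $z\in A$, let $f_A$ equal $f$ on $A$ and $0$ elsewhere. Since $f$ vanishes on $N[S]$, the divisor $\ddiv(f_A)$ equals $\ddiv(f)$ on $A$ and vanishes outside $A$. Put $h=g_A-f_A$. Then $D_1+\ddiv(h)$ equals $D_0+\ddiv(g_A)$ on $A$, and is at least $D_1$ outside $A$. Thus $h\in R(D_1)$. But $h(z)<0=h(q)$, which is impossible because $D_1$ is $q$-reduced.
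\end{proof}

We apply the lemma to chains of pentagons. Start with the ladder formed by two paths $u_0u_1\cdots u_m$ and $v_0v_1\cdots v_m$, together with the rungs $u_iv_i$. Given $\varepsilon\in\{\pm1\}^m$, add a vertex $z_i$ for each $1\leq i\leq m$. It subdivides $v_{i-1}v_i$ if $\varepsilon_i=1$, and it subdivides $u_{i-1}u_i$ if $\varepsilon_i=-1$. We call the resulting graph $P_\varepsilon$. (See Figure~\ref{Fig:Pentagons}.)

\begin{figure}[h]
\begin{tikzpicture}[xscale=1.5]
\draw (0,0)--(5,0);
\draw (0,1)--(5,1);
\foreach \i in {0,...,5}{
\draw (\i,0)--(\i,1);
\node[circle,fill,inner sep=1.5pt,label=above:{$u_{\i}$}] at (\i,1) {};
\node[circle,fill,inner sep=1.5pt,label=below:{$v_{\i}$}] at (\i,0) {};
}
\foreach \x/\y in {0.5/0,1.5/0,2.5/1,3.5/0,4.5/1}{
\node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y) {};
}
\end{tikzpicture}
\caption{The graph $P_\varepsilon$ for $\varepsilon=(1,1,-1,1,-1)$. The white vertices are $z_1,\ldots,z_5$.}
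\label{Fig:Pentagons}
\end{figure}

When chips cross a pentagon, more of them usually take the short side than the long side. The numbers taking each side are determined by the earlier pentagons and by the places where chips start and stop. So if there are few chips, most entries of $\varepsilon$ can be predicted from the earlier entries. The next proposition makes this precise.

\begin{proposition}
\label{Prop:Code}
For every $k\geq0$, the number of $\varepsilon\in\{\pm1\}^m$ with $\gon(P_\varepsilon)\leq k$ is at most the number of vectors in $\mathbb Z^{3m+1}$ of $\ell^1$-norm at most $40k$.
\end{proposition}

\begin{proof}
Suppose that $P_\varepsilon$ has a divisor of positive rank and degree at most $k$. Let $D_0$ be its $u_0$-reduced representative, and let $D_1=D_0+\ddiv(f)$ be its $u_m$-reduced representative. Put $F=\ddiv(f)$ and
\[
e_i=\vert F(u_i)\vert+\vert F(v_i)\vert+\vert F(z_i)\vert \qquad (0\leq i\leq m),
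\]
omitting the last term when $i=0$. Then $\sum_i e_i\leq 2k$.

For $1\leq i\leq m$, let $x_i$ and $x_i'$ be the increments of $f$ along the first and last edges of the upper path from $u_{i-1}$ to $u_i$. Define $y_i$ and $y_i'$ in the same way for the lower path from $v_{i-1}$ to $v_i$. Set all four numbers equal to $0$ for $i=0$ and $i=m+1$. Finally, put
\[
a_i=x_i+y_i,\qquad w_i=x_i-y_i,\qquad \delta_i=f(u_i)-f(v_i).
\]

We first derive a recurrence. If $\varepsilon_i=1$, then $x_i'=x_i$ and $y_i'=y_i-F(z_i)$. If $\varepsilon_i=-1$, then $x_i'=x_i-F(z_i)$ and $y_i'=y_i$. For $0\leq i\leq m$, we also have
\[
F(u_i)=x_i'+\delta_i-x_{i+1},\qquad F(v_i)=y_i'-\delta_i-y_{i+1}.
\]
Adding and subtracting these equations gives
\begin{equation}
\label{Eq:Vertex}
\vert a_{i+1}-a_i\vert\leq e_i,\qquad \vert w_{i+1}-w_i-2\delta_i\vert\leq e_i \qquad (0\leq i\leq m).
\end{equation}
The difference $\delta_i-\delta_{i-1}$ equals $x_i-2y_i+F(z_i)$ if $\varepsilon_i=1$, and $2x_i-y_i-F(z_i)$ if $\varepsilon_i=-1$. In both cases,
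\[
2\delta_i-2\delta_{i-1}=3w_i-\varepsilon_ia_i+2\varepsilon_iF(z_i).
\]
Combining this with \eqref{Eq:Vertex}, we obtain integers $r_1,\ldots,r_m$ such that
\begin{equation}
\label{Eq:Recurrence}
5w_i=w_{i-1}+w_{i+1}+\varepsilon_ia_i+r_i,\qquad \vert r_i\vert\leq e_{i-1}+3e_i .
\end{equation}

Next we show that $3\vert w_i\vert\leq\vert a_i\vert$ for most $i$. Let $\eta_i=\max\{0,3\vert w_i\vert-\vert a_i\vert\}$. These are nonnegative integers, and $\eta_0=\eta_{m+1}=0$. By \eqref{Eq:Recurrence} and \eqref{Eq:Vertex},
\begin{align*}
15\vert w_i\vert&\leq\eta_{i-1}+\eta_{i+1}+\vert a_{i-1}\vert+\vert a_{i+1}\vert+3\vert a_i\vert+3\vert r_i\vert\\
&\leq\eta_{i-1}+\eta_{i+1}+5\vert a_i\vert+4e_{i-1}+10e_i .
\end{align*}
Hence $5\eta_i\leq\eta_{i-1}+\eta_{i+1}+4e_{i-1}+10e_i$. Summing over $1\leq i\leq m$ gives $3\sum_i\eta_i\leq 28k$, so $\sum_i\eta_i\leq 10k$.

Call an index $i\in\{1,\ldots,m\}$ \emph{good} if
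\[
e_{i-1}=e_i=\eta_{i-1}=\eta_{i+1}=0
\]
and $\Supp(D_0)$ misses the egg $S_i=\{u_i,v_i\}$. At most $4k+20k+k=25k$ indices are not good. If $i$ is good, then $a_{i-1}=a_i=a_{i+1}$, $r_i=0$, and $\vert w_{i\pm1}\vert\leq\vert a_i\vert/3$. It follows from \eqref{Eq:Recurrence} that
\begin{equation}
\label{Eq:Sign}
\vert 5w_i-\varepsilon_ia_i\vert\leq\tfrac23\vert a_i\vert .
\end{equation}

Suppose that $i$ is good and $a_i=0$. Then $a_{i+1}=w_i=w_{i+1}=0$, so $x_i=y_i=x_{i+1}=y_{i+1}=0$. Since $e_i=0$, we also have $x_i'=y_i'=0$, and $\delta_i=0$ by \eqref{Eq:Vertex}. Thus $f$ is constant on $N[S_i]$. This contradicts Lemma~\ref{Lem:HitOrCross}, applied with $A$ and $B$ the sets of vertices to the left and right of $S_i$.

So $a_i\neq0$ for every good index $i$, and \eqref{Eq:Sign} shows that $a_iw_i$ is nonzero with sign $\varepsilon_i$. For each $i$, define the \emph{prediction} for $\varepsilon_i$ to be $1$ if $a_iw_i>0$, and $-1$ otherwise. Let $\sigma_i=0$ if the prediction is correct, and $\sigma_i=1$ if it is not. We have shown that $\sum_i\sigma_i\leq25k$.

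Assign to $\varepsilon$ the vector
\[
\big(w_1;\ a_1-a_0,\ldots,a_m-a_{m-1};\ r_1,\ldots,r_m;\ \sigma_1,\ldots,\sigma_m\big)\in\mathbb Z^{3m+1}.
\]
Since $\vert w_1\vert\leq(\eta_1+\vert a_1\vert)/3\leq4k$, its $\ell^1$-norm is at most $4k+2k+8k+25k\leq 40k$.

It remains to see that this vector determines $\varepsilon$. It determines every $a_i$, because $a_0=0$. It also determines $w_0=0$ and $w_1$. Once $w_{i-1}$ and $w_i$ are known, we recover $\varepsilon_i$ from its prediction and $\sigma_i$, and then we recover $w_{i+1}$ from \eqref{Eq:Recurrence}. By induction, the assignment is injective.
\end{proof}

\begin{corollary}
\label{Cor:Random}
If $\varepsilon\in\{\pm1\}^m$ is chosen uniformly at random, then $\gon(P_\varepsilon)>m/500$ with probability at least $1-2^{1-m/10}$.
\end{corollary}

\begin{proof}
We have $\sum_{j\in\mathbb Z}16^{-\vert j\vert}=17/15$. So the number of vectors in $\mathbb Z^{3m+1}$ of $\ell^1$-norm at most $40k$ is at most $16^{40k}(17/15)^{3m+1}$. Take $k=m/500$. Since $(17/15)^3<2^{0.55}$, this number is less than $2\cdot2^{0.32m}\cdot2^{0.55m}\leq2^{1+0.9m}$. Now apply Proposition~\ref{Prop:Code}.
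\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Outerplanar}]
Each $P_\varepsilon$ is simple and outerplanar, with $3m+2$ vertices and maximum valence at most $3$. It is a subdivision of the $2\times(m+1)$ grid, which has scramble number $2$ \cite[Proposition~5.2]{HJJS22}. By Theorem~\ref{Thm:Known}, $\sn(P_\varepsilon)=2$. If $m\leq10$, the bound on the gonality is trivial. If $m>10$, it holds for some $\varepsilon$ by Corollary~\ref{Cor:Random}.
\end{proof}

\section{Examples}
\label{Sec:Examples}

Screewidth and gonality are both upper bounds for the scramble number. We close with two examples showing that neither is bounded by a constant multiple of the other.

\begin{example}
The bags $\{u_0,v_0\}$ and $\{z_i,u_i,v_i\}$ for $1\leq i\leq m$, arranged along a path, form a tree-cut decomposition of $P_\varepsilon$ of width $3$. By Corollary~\ref{Cor:Random}, a graph of screewidth at most $3$ can therefore have gonality linear in its number of vertices.
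\end{example}

\begin{example}
\label{Ex:Screewidth}
For $k\geq2$, we construct a simple graph $G_k$ with
\[
\gon(G_k)\leq2k\qquad\text{and}\qquad\scw(G_k)\geq k^2/4 .
\]
Take a complete graph on $x_1,\ldots,x_k$, and add vertices $y_j$ and $z_{ij}$ for $1\leq i,j\leq k$. Join $z_{ij}$ to $y_j$ by an edge, and to $x_i$ by a $k^2$-fold edge.

Let $D$ have one chip on each $x_i$ and each $y_j$. Let $C_i$ consist of $x_i$, the vertices $z_{i1},\ldots,z_{ik}$, and the midpoints between them. Every vertex outside $C_i$ that has a neighbor in $C_i$ has exactly one such neighbor, and it carries a chip. So firing $C_i^c$ gives an effective divisor, and its support contains $x_i,z_{i1},\ldots,z_{ik}$. We can then move chips to any midpoint in $C_i$ by firing its complement. Hence $D$ has positive rank, and $\gon(G_k)\leq2k$.

Now consider a tree-cut decomposition of $G_k$. If some $x_i$ and $z_{ij}$ lie in different bags, then its width is at least $k^2$. Suppose that they never do. Choose a node $t$ such that the bags of each component of $T-t$ contain at most $k/2$ of the vertices $x_i$, and suppose that $X_t$ contains $s$ of the vertices $x_i$. Then $\vert X_t\vert\geq sk$. Each of the other $k-s$ vertices $x_i$ is adjacent to at least $k/2-s$ such vertices lying in other components of $T-t$. The width of $t$ is therefore at least
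\[
sk+\tfrac12(k-s)\big(\tfrac k2-s\big)\geq\frac{k^2}4 .
\]
In particular, $\scw(G_k)>\gon(G_k)$ for all $k\geq9$.
\end{example}

\end{document}
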